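\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\allowdisplaybreaks

\begin{document}

\title{Positive Conserved Four-Index Tensors for Gravitation and Scalar Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 4-index tensor which is exactly conserved and has a positive density for
every observer is constructed for gravitation coupled to a massive scalar
field. No symmetry of space-time is assumed. More generally, for a potential
$V\ge0$, a conserved tensor with at most four derivatives whose density bounds
the square of the curvature exists if and only if $V'''=\sigma V'$ with a
constant $\sigma>(163-15\sqrt{201})/132$. Such a tensor is never totally
symmetric and never has the dominant property.
\end{abstract}

\section{Introduction}

A local covariant measure of the gravitational field has to involve the Weyl
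tensor $C_{abcd}$, and this leads to tensors with four indices. Zakir \cite{Za}
wrote the Einstein equations in a 4-index form (see also \cite{Mo}) and took a
multiple of $C_{abcd}$ as the energy-momentum of gravitation. The sum of this
tensor and its matter counterpart is conserved in the vacuum, but in general
not inside matter. Its contraction with four copies of an observer's velocity
is zero.

Tensors quadratic in the curvature do better. The Bel--Robinson tensor
\cite{Bel} is conserved and positive in the vacuum. In the presence of matter
the Bel tensor keeps the positivity, while the tensors of Sachs \cite{Sa} and
Collinson \cite{Co} keep the conservation. Bonilla and Sopuerta \cite{BS}
obtained both properties for zero scalar curvature, and showed that no tensor
of their type has both for all metrics. They also proved the positivity of the
conserved Einstein--Maxwell tensor of \cite{PR}, where again $R=0$. For a
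scalar field $R$ is not constant. Here Senovilla \cite{Se} found conserved
currents under the assumption that a Killing vector exists, and the later
papers \cite{LSV,Er} also rely on isometries.

In the present paper the problem is solved for a scalar field $\phi$ with any
potential $V(\phi)\ge0$, without isometries and without restrictions on $R$,
in the class of tensors with at most four derivatives. We show that a conserved
4-index tensor whose density bounds the squared curvature exists if and only if
\begin{equation}\label{main}
V'''=\sigma V'\quad\text{for a constant}\quad
\sigma>\sigma_*=\frac{163-15\sqrt{201}}{132}\approx-0.376
\end{equation}
(in units $8\pi G=c=1$). The allowed potentials are thus the non-negative
members of three families:
\begin{itemize}
\item the polynomials of degree at most two, which include the Klein--Gordon
field of any mass;
\item $V_0+V_+e^{\lambda\phi}+V_-e^{-\lambda\phi}$ with any $\lambda$;
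\item $V_0+V_1\cos[(\phi-\phi_0)/f]$ with $f>|\sigma_*|^{-1/2}\approx1.63$.
\end{itemize}
The potential $\phi^4$, for example, is excluded. The tensor is constructed in
Sections 2 and 3, and the necessity of (\ref{main}) is proved in Section 4.

\section{Four-index identities for gravitation}

We work in four dimensions with the signature $(-+++)$ and the conventions
$[\nabla_a,\nabla_b]\omega_c=R_{abc}{}^d\omega_d$, $R_{ac}=R_{abc}{}^b$. An
index $u$ denotes a contraction with a vector $u^a$, made \emph{after} all
differentiations, so that $u$ itself is never differentiated. A dot stands for
$\nabla_u$, and $z=u^au_a$. A tensor symmetric in its last three indices is
then the same thing as a cubic polynomial in $u$,
\[
J_a=T_{abcd}u^bu^cu^d .
\]
It is conserved if $\nabla^aJ_a=0$ for all $u$. Its density for an observer,
that is, for $z=-1$, is $J_u=T_{uuuu}$.

By the Bianchi identity, the divergence of the Riemann tensor is
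\begin{equation}
N_{bcd}=\nabla^aR_{abcd}=\nabla_cR_{db}-\nabla_dR_{cb}.
\end{equation}
The Bel tensor corresponds, up to a factor, to $A_a-\frac14z\bar A_a$, where
\begin{align}
A_a&=R_{acue}R_u{}^c{}_u{}^e-\tfrac14u_aR_{cdue}R^{cd}{}_u{}^e,\\
\bar A_a&=R_{acde}R_u{}^{cde}-\tfrac14u_aR_{cdef}R^{cdef}.
\end{align}
Both expressions are Maxwell stress tensors in the first pair of indices of the
curvature. As in electrodynamics, the Bianchi identity gives
\begin{equation}\label{divA}
\nabla^aA_a=R_u{}^c{}_u{}^eN_{cue},\qquad
\nabla^a\bar A_a=R_u{}^{cde}N_{cde}.
\end{equation}

For any $Y_b=Y_{bcd}u^cu^d$ we put $D_a[Y]=u_a\nabla^bY_b-\nabla_uY_a$. The
divergence of this expression is the commutator $[\nabla_u,\nabla_b]Y^b$. The
Ricci identity therefore gives
\begin{equation}\label{divD}
\nabla^aD_a[Y]=-R_u{}^bY_b+R_u{}^b{}_u{}^e\,\frac{\partial Y_b}{\partial u^e},
\qquad
\nabla^a\nabla^bN_{uab}=\tfrac12R_u{}^{cde}N_{cde}.
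\end{equation}
Take $Y_b=N_{ubu}$. Then $\partial Y_b/\partial u^e=N_{ebu}+N_{ube}$. Since
$R_{ubue}$ is symmetric in $b,e$, the second term of $\nabla^aD_a[Y]$ equals
$-\nabla^aA_a$. With this $Y$ we define
\begin{equation}
K_a=A_a+D_a[Y]+z\bigl(\nabla^bN_{uab}-\tfrac12\bar A_a\bigr)
\end{equation}
and obtain, for every metric,
\begin{equation}\label{divK}
\nabla^aK_a=-R_u{}^bN_{ubu},\qquad K_u=A_u-\tfrac12z\bar A_u .
\end{equation}
This is a rearrangement of the construction of Bonilla and Sopuerta \cite{BS}.
Adding $R_{au}R_{uu}-\frac12u_aR_{uc}R_u{}^c$ to $K_a$ changes the divergence
into $\frac12R_{uu}\dot R$, which is the obstruction that they found.

Let now $u=e_0$ belong to an orthonormal frame, with spatial indices $i,j,k,l$.
We put $E_{ij}=R_{0i0j}$ and $F_{ij}=\sum_kR_{kikj}=E_{ij}+R_{ij}$. We denote
the magnetic part of the Weyl tensor by $B_{ij}$, and trace-free parts by a
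circle. Writing out the components, we find
\[
A_u=\tfrac12|E|^2+\tfrac14\sum R_{0kij}^2,\qquad
\bar A_u=-|E|^2+\tfrac14\sum R_{ijkl}^2 .
\]
In three spatial dimensions $\sum R_{0kij}^2=2|B|^2+\sum R_{0i}^2$ and
$\sum R_{ijkl}^2=4|F^\circ|^2+\frac13(\operatorname{tr}F)^2$. Hence
\begin{align}
A_u&=\tfrac12|E^\circ|^2+\tfrac16(\operatorname{tr}E)^2
+\tfrac12|B|^2+\tfrac14\sum R_{0i}^2,\label{Au}\\
K_u&=\tfrac12|F^\circ|^2+\tfrac1{24}(\operatorname{tr}F)^2
+\tfrac12|B|^2+\tfrac14\sum R_{0i}^2.\label{Ku}
\end{align}
We write $\|\cdot\|^2$ for the sum of the squares of all components in this
frame. In particular,
\begin{equation}\label{norm}
\|\mathrm{Riem}\|^2=16\bigl(A_u-\tfrac14z\bar A_u\bigr).
\end{equation}

\section{The conservation law for gravitation and a scalar field}

Let $\phi_a=\nabla_a\phi$, $\phi_{ab}=\nabla_a\nabla_b\phi$ and
$X=\phi^a\phi_a$. The Lagrangian $\frac12R-\frac12X-V(\phi)$ gives the field
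equations
\begin{equation}\label{field}
R_{ab}=\phi_a\phi_b+Vg_{ab},\qquad \Box\phi=V'.
\end{equation}
We put $x=\phi_u$ and $Z=V''+V$, so that $\dot x=\phi_{uu}$,
$\dot X=2\phi^c\phi_{cu}$ and $\dot V=V'x$. From (\ref{field}) we have
\begin{gather}
\Box\phi_a=(Z+X)\phi_a,\qquad
N_{bcd}=\phi_d(\phi_{cb}-V'g_{cb})-\phi_c(\phi_{db}-V'g_{db}),\\
y:=R_u{}^bN_{ubu}=x\phi^bN_{ubu}=y_0-\dot Vx^2+zX\dot V,
\end{gather}
where $y_0=\frac12x^2\dot X-Xx\dot x$. The matter and interaction terms will be
\begin{align}
S_a&=\dot x\phi_{au}-\tfrac12u_a\phi_{uc}\phi_u{}^c,&
L_a&=xR_{uaue}\phi^e,\\
\bar S_a&=\phi_{ac}\phi_u{}^c-\tfrac12u_a\phi_{cd}\phi^{cd},&
\bar L_a&=R_{ucae}\phi^c\phi^e .
\end{align}
Here $S_a$ and $\bar S_a$ are parts of the known superenergy tensor of the
scalar field \cite{Se,Te}. Curvature corrections of the type $L_a$ were
suggested by Deser \cite{De}.

We abbreviate
\[
P=R_{ucue}\phi_u{}^c\phi^e,\qquad Q=xR_{ucue}\phi^{ce},\qquad
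\bar P=R_{uace}\phi^{ac}\phi^e .
\]
Equations (\ref{divA}), (\ref{divK}) and the Ricci identity give
\begin{align}
\nabla^aK_a&=-y,\nonumber\\
\nabla^aA_a&=P-Q+\dot V(x^2+zV),\nonumber\\
\nabla^aL_a&=P+Q+y,\label{list}\\
\nabla^aS_a&=(Z+X)x\dot x-P,\nonumber\\
\nabla^a(x^3\phi_a)&=\tfrac32x^2\dot X+\dot Vx^2 .\nonumber
\end{align}
For a constant $t$ consider the combination
\begin{equation}
I_a=(1-t)\bigl(K_a+\tfrac23x^3\phi_a\bigr)+t\,(A_a+L_a+2S_a)
-\bigl(\tfrac12X+tZ\bigr)x^2u_a .
\end{equation}
The terms $P$, $Q$, $x^2\dot X$, $Xx\dot x$ and $Zx\dot x$ cancel in its
divergence for every $t$, and there remains
\begin{equation}\label{divI}
\nabla^aI_a=\bigl[\tfrac13(5-8t)V'-tV'''\bigr]x^3
+z\bigl[(2t-1)X\dot V+tV\dot V\bigr].
\end{equation}
The second bracket is always a divergence, because
\begin{equation}
\nabla^a\Xi_a=X\dot V,\qquad \Xi_a=2Vx\phi_a-V(X+V)u_a .
\end{equation}
The first bracket vanishes if
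\begin{equation}\label{tsigma}
V'''=\sigma V',\qquad t=\frac5{3\sigma+8},
\end{equation}
and we assume this in the rest of the section.

We also need a conserved 2-index tensor. We have
\begin{align*}
\nabla^a\bar S_a&=\tfrac12(Z+X)\dot X-\bar P,\\
\nabla^a\bar L_a&=\bar P+\tfrac12X\dot X-\tfrac12x\phi^c\nabla_cX,\\
\nabla^a(Xx\phi_a)&=x\phi^c\nabla_cX+\tfrac12X\dot X+X\dot V .
\end{align*}
Since $\dot Z=(\sigma+1)\dot V$, it follows that
\begin{equation}\label{M}
M_a=\bar S_a+\bar L_a+\tfrac12Xx\phi_a
-\bigl(\tfrac58X^2+\tfrac12ZX\bigr)u_a+\tfrac12\sigma\,\Xi_a
\end{equation}
has zero divergence. Let $G_{ab}$ be the Einstein tensor and let $\nu,\mu$ be
any constants. We arrive at the total tensor
\begin{equation}\label{J}
J_a=I_a-z\bigl[(2t-1)\Xi_a+\tfrac12tV^2u_a+\nu M_a+\mu G_{au}\bigr],
\qquad \nabla^aJ_a=0 .
\end{equation}

\subsection{The positivity of the density}

In the frame of an observer we put $p=\phi_0^2$, $q=\sum\phi_i^2$ and
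$h_{ij}=(\phi_i\phi_j)^\circ$. The ordinary energy density is
$\varepsilon=G_{uu}=\frac12(p+q)+V$. Then
\begin{gather*}
X=q-p,\qquad |h|^2=\tfrac23q^2,\qquad \sum R_{0i}^2=pq,\\
\operatorname{tr}E=p-V,\qquad \operatorname{tr}F=2\varepsilon,\qquad
F^\circ=E^\circ+h,\\
S_u=\tfrac12\Bigl(\phi_{00}^2+\sum\phi_{0i}^2\Bigr),\qquad
\bar S_u=\tfrac12\Bigl(\sum\phi_{ij}^2-\phi_{00}^2\Bigr),\\
L_u=0,\qquad \bar L_u=E^\circ\!\cdot h+\tfrac13(p-V)q,\qquad
\Xi_u=V(p+q+V).
\end{gather*}
By (\ref{tsigma}), $V''=\sigma V+\sigma_0$ with a constant $\sigma_0$. We insert
these relations and (\ref{Au}), (\ref{Ku}) in (\ref{J}), and complete the
square in $E^\circ$:
\begin{align}
J_u={}&\tfrac12\bigl|E^\circ+(1-t+\nu)h\bigr|^2+\tfrac12|B|^2
+\tfrac1{24}\bigl(a_1p^2+a_2q^2+a_3pq\bigr)\nonumber\\
&+\bigl(t-\tfrac\nu2\bigr)\phi_{00}^2+t\sum\phi_{0i}^2
+\tfrac\nu2\sum\phi_{ij}^2+\Delta+\mu\varepsilon,\label{rho}
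\end{align}
where
\begin{gather}
a_1=5-13t+3\nu,\quad a_2=1+7t-\nu-8(\nu-t)^2,\quad a_3=20-2t-10\nu,\\
\begin{split}
\Delta={}&\tfrac16V\bigl[(9t-5+3\nu\sigma)V+(5-t-3\nu)p
+(11t-5+\nu+6\nu\sigma)q\bigr]\\
&+\sigma_0\bigl[(t-\tfrac\nu2)p+\tfrac\nu2q\bigr].
\end{split}
\end{gather}
The coefficient $a_1$ is positive exactly when $\nu>\nu_0=(13t-5)/3$, and
\begin{equation}\label{a2}
a_2\big|_{\nu=\nu_0}=-\tfrac89\,(100t^2-103t+22).
\end{equation}
The larger root of this polynomial is
\begin{equation}
t_*=\frac{103+3\sqrt{201}}{200}\approx0.728,
\end{equation}
and the smaller one is less than $\frac12$. Under (\ref{tsigma}), the interval
$0<t<t_*$ corresponds to $\sigma>\sigma_*$.

Suppose now that $V\ge0$ on the real line and $\sigma>\sigma_*$. We first note
that
\begin{equation}\label{Vp}
V'^2\le\mathrm{const}\cdot(V+V^2).
\end{equation}
Indeed, $V'^2-\sigma V^2-2\sigma_0V$ is a constant. If $\inf V>0$, this
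constant is bounded by a multiple of $V$. If $\inf V=0$, it is zero, since
there is a minimizing sequence along which $V'\to0$. We now distinguish two
cases.

If $\sigma\ge0$, then $0<t\le\frac58$ and we take $\nu=2t$. The coefficients
$a_1=5-7t$, $a_2=1+5t-8t^2$ and $a_3=20-22t$ are positive. Using
$3t\sigma=5-8t$, we get
\[
\Delta=\tfrac16V\bigl[(5-7t)(V+p)+(15-19t)q\bigr]+t\sigma_0q .
\]
Only the last term can be negative, and it is bounded by a multiple of
$\varepsilon$.

If $\sigma_*<\sigma<0$, then $\frac58<t<t_*$ and $1<\nu_0<\frac32$. We take
$\nu$ slightly larger than $\nu_0$. By (\ref{a2}), all of $a_1,a_2,a_3$ are
positive, and $0<\nu<3t$. The last inequalities make the form
$(t-\frac\nu2)(\sum\phi_{ii})^2+\frac\nu2\sum\phi_{ij}^2$ positive definite.
Since $\phi_{00}=\sum\phi_{ii}-V'$, the terms of (\ref{rho}) with $\phi_{00}$
and $\phi_{ij}$ are at least half of this form minus a multiple of $V'^2$. In
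this case $V$ is bounded, so $V^2$, $V'^2$ and $|\Delta|$ are bounded by
multiples of $\varepsilon$.

In both cases, for a large enough $\mu$, the density is at least a positive
constant times
\[
|E^\circ|^2+|B|^2+\varepsilon^2+\varepsilon+\sum\phi_{0i}^2+\sum\phi_{ij}^2 .
\]
This expression also controls $\phi_{00}^2$, by (\ref{Vp}), and the components
of $R_{ab}$ are bounded by a multiple of $\varepsilon$. In the vacuum
$\bar A_a=0$ and $J_a=A_a$. We have thus proved:

\begin{theorem}
Let $V\ge0$ satisfy (\ref{main}). Then the constants $\nu$, $\mu$ and
$\delta>0$ can be chosen, depending only on $V$, so that the tensor defined by
(\ref{tsigma}) and (\ref{J}) satisfies
\[
\nabla^aT_{abcd}=0,\qquad
T_{uuuu}\ge\delta\bigl(\|\mathrm{Riem}\|^2+\|\nabla\nabla\phi\|^2\bigr)
\]
for every solution of (\ref{field}) and every observer. In the vacuum it is the
Bel--Robinson tensor, normalized by $T_{uuuu}=\frac12(|E|^2+|B|^2)$.
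\end{theorem}

For the Klein--Gordon field, $V=\Lambda+\frac12m^2\phi^2$ with $\Lambda\ge0$,
the choice $t=\frac58$, $\nu=\frac54$, $\mu=0$ already gives a sum of
non-negative terms. With $r=p+2V$ it reads
\begin{align}
T_{uuuu}={}&\tfrac12\bigl|E^\circ+\tfrac{13}8h\bigr|^2+\tfrac12|B|^2
+\tfrac1{192}\bigl(5r^2+50rq+8q^2\bigr)\nonumber\\
&+\tfrac58\Bigl(\sum\phi_{0i}^2+\sum\phi_{ij}^2+m^2q\Bigr).\label{KG}
\end{align}

\section{The potentials allowed by conservation and positivity}

Let now $V$ be any smooth function on the real line. We give $\nabla^k\phi$ the
weight $k$ and $\nabla^k\mathrm{Riem}$ the weight $k+2$. We call $T_{abcd}$
\emph{admissible} if it is a finite sum of contracted products of these
tensors, the metric and the volume form, each product having total weight at
most four. The coefficients may be arbitrary smooth functions of $\phi$, and no
index symmetry is required. The tensor (\ref{J}) is admissible, as are the
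4-index curvature tensors of \cite{Za,Bel,Sa,Co,BS}.

Identities and inequalities will be required for all values of the fields and
their derivatives at a point which satisfy (\ref{field}) and its differential
consequences. The Einstein equations with a first-order source, whose
conservation follows from a determined second-order matter equation, are
involutive \cite[Sec.~5]{Kr}. There are thus no hidden constraints, and the
free data at a point are the same as for the linearized equations
\cite{Pe,PR}. They are $\phi$, the trace-free symmetric parts of
$\nabla^k\phi$, and the trace-free parts of $\nabla^kC$ of Young type
$(k+2,2)$.

Suppose that $T_{abcd}$ is admissible and that, for a constant $\delta\ge0$ and
all observers,
\begin{equation}\label{hyp}
\nabla^aT_{abcd}=0,\qquad T_{uuuu}\ge\delta\|\mathrm{Riem}\|^2 .
\end{equation}
If $\delta=0$, we assume also that $T$ \emph{contains the Bel--Robinson
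tensor}. By this we mean that the part of $T_{uuuu}$ quadratic in $C$ does not
vanish identically for null $u$. For $\delta>0$ this follows from (\ref{norm})
by homogeneity and continuity.

Averaging over the two orientations preserves these assumptions and removes the
volume form. The weight of each term is then even. In this section $J_a$
denotes $T_{auuu}$ for this unknown tensor.

\subsection{The equation for the potential}

We first take $u$ null, and put $\Theta=\phi_{uc}\phi_u{}^c$ and
$\Omega=R_{ucue}\phi^c\phi^e$. Then $J_a$ is a combination, with coefficients
depending on $\phi$, of twenty terms:
\begin{gather}
\nabla_a\ddot x,\quad \ddot x\phi_a,\quad x\nabla_a\dot x,\quad
u_a\phi^c\nabla_c\dot x,\quad \phi^c\nabla_uR_{uauc};\label{g1}\\
R_{uauc}\phi_u{}^c,\quad u_aR_{ucue}\phi^{ce},\quad \Omega u_a,\quad
X\dot xu_a,\quad \dot xu_a;\label{g2}\\
\dot x\phi_{au},\quad \Theta u_a,\quad x\dot x\phi_a,\quad
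x\dot Xu_a;\label{g3}\\
A_a,\quad L_a,\quad x^2\phi_{au},\quad x^3\phi_a,\quad Xx^2u_a,\quad
x^2u_a.\label{g4}
\end{gather}
To see that the list is complete, we express $J_a$ through the free data, which
have no traces. In each product the slots left after the mutual contractions
are filled either by $a,u,u,u$, or by $u,u$ with an overall factor $u_a$.
Without a Weyl factor this gives seven terms of the first kind and seven of the
second. A tensor of type $(k+2,2)$ accepts at most $k+2$ vectors $u$, and
accepts that number in only one way up to a factor. This leaves five terms with
one Weyl factor. The terms quadratic in $C$ must belong to the Lorentz
representation $(\frac12,\frac12)\otimes(\frac32,\frac32)$, which contains no
$(j,0)$ or $(0,j)$. So only the product of the Weyl spinor with its conjugate
occurs, which is the Bel--Robinson tensor. Finally, replacing the trace-free
data by the full tensors is a triangular change of basis.

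The quantity $J_u\ge0$ is affine in the free data of third and fourth order,
and so cannot depend on them. Hence the first term of (\ref{g1}) is absent, and
the second and third have opposite coefficients. In the divergence, the
fourth-order term $\phi^c\nabla_c\ddot x$ comes only from the second and fourth
terms, so these also have opposite coefficients. Up to terms of lower order,
the contribution of (\ref{g1}) is therefore
$D_a[\xi Y^{(1)}+\eta Y^{(2)}]$, where $\xi,\eta$ are functions of $\phi$ and
\[
Y^{(1)}_b=x\phi_{bu}-\dot x\phi_b,\qquad Y^{(2)}_b=R_{ubuc}\phi^c .
\]

By (\ref{divD}), the divergence of this expression contains no third-order
data. The same holds for the terms (\ref{g4}). The third-order parts of the
divergences of (\ref{g2}) are, in order,
\begin{gather*}
R_{ucue}\nabla_u\phi^{ce},\qquad
R_{ucue}\nabla_u\phi^{ce}+\phi^{ce}\nabla_uC_{ucue},\\
\phi^c\phi^e\nabla_uC_{ucue},\qquad X\ddot x,\qquad \ddot x .
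\end{gather*}
Those of (\ref{g3}) are
\[
\phi_u{}^c\nabla_c\dot x,\qquad 2\phi_u{}^c\nabla_c\dot x,\qquad
x\phi^c\nabla_c\dot x,\qquad 2x\phi^c\nabla_c\dot x .
\]
So all the terms (\ref{g2}) are absent, and the terms (\ref{g3}) occur in two
fixed combinations. For null $u$ we are left with
\begin{align}
J_a={}&D_a[\xi Y^{(1)}]+D_a[\eta Y^{(2)}]+wA_a+2tS_a+\gamma L_a
+\alpha x^2\phi_{au}\nonumber\\
&+\beta x\bigl(\dot x\phi_a-\tfrac12\dot Xu_a\bigr)
+k_1x^3\phi_a+(k_2X+k_3)x^2u_a .\label{ansatz}
\end{align}
At this stage all ten coefficients, including $t$, are functions of $\phi$.

We compute the divergence by (\ref{divD}) and (\ref{list}), with one line for
each term of (\ref{ansatz}):
\begin{align}
0={}&\xi(Q-P-y_0)\nonumber\\
&-\eta\bigl[\phi^aA_a+\tfrac32x\Omega+\tfrac14(X+2V)x^3\bigr]\nonumber\\
&+w(P-Q+V'x^3)+w'\phi^aA_a\nonumber\\
&+2t\bigl[(Z+X)x\dot x-P\bigr]+t'(\dot X\dot x-x\Theta)\nonumber\\
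&+\gamma(P+Q+y_0-V'x^3)+\gamma'x\Omega\label{big}\\
&+\alpha\bigl[2x\Theta+(Z+X)x^3\bigr]+\tfrac12\alpha'x^2\dot X\nonumber\\
&+\beta(V'x\dot x-x\Omega-x\Theta)-\beta'y_0\nonumber\\
&+k_1\bigl(\tfrac32x^2\dot X+V'x^3\bigr)+k_1'Xx^3\nonumber\\
&+k_2(x^2\dot X+2Xx\dot x)+2k_3x\dot x+(k_2'X+k_3')x^3 .\nonumber
\end{align}
In the second line, (\ref{divD}) first gives
$-\eta\,(x\Omega+\phi^aA_a+\frac14xR_{cdue}R^{cd}{}_u{}^e)$. We then used the
4-dimensional Lanczos identity \cite{La}, which for null $u$ reads
\[
R_{cdue}R^{cd}{}_u{}^e=2R_{ucud}R^{cd}+2R_{uc}R_u{}^c-RR_{uu}
=2\Omega+(X+2V)x^2 .
\]

The structures in (\ref{big}) are linearly independent. Indeed, only
$\phi^aA_a$ has a part quadratic in $C$. The parts of $P$, $Q$ and $x\Omega$
linear in $C$ are independent. The rest are different monomials in
$x,X,\dot x,\dot X,\Theta$, which are five independent scalar products of the
vectors $u_a$, $\phi_a$, $\phi_{au}$.

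The coefficients of $\phi^aA_a$, of $P$ and $Q$, of $\dot X\dot x$, of
$x\Omega$ and of $x\Theta$ give, successively,
\[
\eta=w',\quad \gamma=t,\quad \xi=w-t,\quad t'=0,\quad
\beta=-\tfrac32w',\quad \alpha=-\tfrac34w'.
\]
Those of $Xx\dot x$ and $x^2\dot X$ then give
\[
k_2=-\tfrac12w+\tfrac34w'',\qquad k_1=\tfrac23(w-t)-\tfrac34w'' .
\]
The coefficient of $Xx^3$ is now
$-\frac14\eta+\alpha+k_1'+k_2'=-\frac56w'$. So $w$ is constant. By our
assumptions it is positive, and we rescale $T$ so that $w=1$. The coefficient
of $x\dot x$ gives $k_3=-tZ$, and that of $x^3$ gives
\begin{equation}\label{ode}
3t\,V'''=(5-8t)V'.
\end{equation}
Thus $J_a=I_a$ for null $u$.

For $\phi_a=0$ and $C_{abcd}=0$ we have $J_u=2t\dot x^2$, so $t\ge0$. If $t=0$,
then $V$ is constant and (\ref{main}) holds trivially. If $t>0$, then
(\ref{ode}) is the condition (\ref{tsigma}), and it remains to bound $t$.

\subsection{The bound on the parameter}

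Let $t>0$. The difference between $J_a$ and the tensor (\ref{J}) with
$\nu=\mu=0$ is a cubic in $u$ which vanishes on the null cone. It therefore
equals $-zH_a$, where $H_a=H_{ab}u^b$ is conserved and has weight at most four.

We multiply each free datum of weight $k$ by $s^k$ and let $s\to\infty$. The
potential enters (\ref{field}) only through terms of lower weight. Hence the
part of $J_a$ of weight four satisfies (\ref{hyp}) for the equations with
$V=0$, with the same $t$. So we may take $V=0$ and $H_a$ of weight exactly four.

Write $X_a=\nabla_aX$. The same counting as before gives twelve possible terms
in $H_a$:
\begin{gather*}
\phi^c\nabla_c\phi_{au},\quad u_aC^2,\quad R_{ucae}\phi^{ce},\quad
\phi_{ac}\phi_u{}^c,\quad u_a\phi_{cd}\phi^{cd},\quad \bar L_a,\\
X\phi_{au},\quad \dot X\phi_a,\quad xX_a,\quad u_a\phi^cX_c,\quad
Xx\phi_a,\quad X^2u_a,
\end{gather*}
where $C^2=C_{abcd}C^{abcd}$. The first is excluded by positivity. The second
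is the only remaining source of $\nabla C$ in the divergence, so it is absent.
The third is then the only source of a term quadratic in $C$, namely
$-\frac18xC^2$, so it is absent too. The cancellation of
$\phi^{cd}\nabla_u\phi_{cd}$ and of $\bar P$ forces the next three terms to
combine into a multiple of $\bar S_a+\bar L_a$. Thus
\[
H_a=\nu M_a+c_1X\phi_{au}+c_2\dot X\phi_a+c_3xX_a+c_4u_a\phi^cX_c
+c_5Xx\phi_a+c_6X^2u_a,
\]
where $\nu$ and $c_1,\dots,c_6$ are functions of $\phi$.

For $V=0$ we have $\Box X=2\phi_{cd}\phi^{cd}+2X^2$ and
\[
\phi^aM_a=\tfrac12X^c\phi_{cu}-\tfrac12x\phi_{cd}\phi^{cd}-\tfrac18xX^2 .
\]
The equation $\nabla^aH_a=0$ then splits according to six independent
structures:
\begin{align*}
\phi^c\nabla_c\dot X:&\quad c_2+c_4=0,\\
X^c\phi_{cu}:&\quad \tfrac12\nu'+c_1+c_3+c_4=0,\\
x\phi_{cd}\phi^{cd}:&\quad 2c_3-\tfrac12\nu'=0,\\
x\phi^cX_c:&\quad c_3'+c_4'+c_5=0,\\
X\dot X:&\quad \tfrac12c_1'+c_2'+\tfrac12c_5+2c_6=0,\\
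xX^2:&\quad c_1+2c_3+c_5'+c_6'-\tfrac18\nu'=0 .
\end{align*}
The first five equations give $c_5=-c_6=c_1'+\frac12\nu''$. With the sixth we
obtain the unique solution
\[
c_1=-c_2=c_4=-\tfrac38\nu',\qquad c_3=\tfrac14\nu',\qquad
c_5=-c_6=\tfrac18\nu'' .
\]

Consequently the density is the expression (\ref{rho}) with $\nu=\nu(\phi)$ and
$\Delta=\mu=0$, plus $\frac18\nu''q(q-p)$, plus terms which vanish when
$\phi_a=0$ or $\phi_{ab}=0$. We test it at an arbitrary value of $\phi$, always
choosing the Weyl tensor so that $B=0$ and $E^\circ=-(1-t+\nu)h$.
\begin{itemize}
\item Take $\phi_a=0$, $\phi_{0i}=0$, and $\phi_{ij}$ either trace-free or
equal to the unit matrix. This gives $0\le\nu\le3t$.
\item Take $\phi_{ab}=0$, $p=1$, $q=0$. This gives $a_1\ge0$, that is,
$\nu\ge\nu_0$.
\item Take $\phi_{ab}=0$, $p=0$, $q=1$. Then
$\|\mathrm{Riem}\|^2\ge\frac13(\operatorname{tr}F)^2=\frac13$, which gives
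$a_2+3\nu''\ge8\delta$.
\end{itemize}
Suppose that $t\ge t_*$. Then $\nu_0>t$, and $a_2$ decreases with $\nu$ for
$\nu\ge t$. By (\ref{a2}), for all $\phi$,
\[
3\nu''(\phi)\ge8\delta+\tfrac89(100t^2-103t+22).
\]
The right hand side is a positive constant if $t>t_*$ or $\delta>0$. This is
impossible for a bounded function on the real line. Hence $t\le t_*$, and
$t<t_*$ if $\delta>0$.

\subsection{The index symmetry and the dominant property}

In all cases we have found $t<1$. So $\xi=1-t\ne0$, and for null $u$ the vector
$J_a$ contains the term
\[
(1-t)\bigl(\ddot x\phi_a-x\nabla_a\dot x-u_a\phi^c\nabla_c\dot x\bigr).
\]
For a suitable future-directed causal $v$, the number $J_av^a$ is therefore a
non-constant affine function of the free third derivatives, and it takes both
signs. This excludes the dominant property, which demands that $T_{abcd}$ be
non-negative on any four future-directed causal vectors.

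It also excludes total symmetry. A totally symmetric tensor is recovered by
polarization from $T_{uuuu}$, and a non-negative $T_{uuuu}$ does not depend on
the third derivatives. Both properties would have survived the averaging over
orientations, so the original tensor has neither of them. We have proved:

\begin{theorem}
Let $V$ be smooth on the real line. Let an admissible tensor $T_{abcd}$ satisfy
(\ref{hyp}), where either $\delta>0$, or $\delta=0$ and $T$ contains the
Bel--Robinson tensor. Then $V'''=\sigma V'$ for a constant $\sigma\ge\sigma_*$,
which can be taken larger than $\sigma_*$ if $\delta>0$. Moreover, $T$ is not
totally symmetric and does not have the dominant property.
\end{theorem}

Theorems 1 and 2 together establish the criterion (\ref{main}).

\section{Comparison with the linear and superenergy approaches}

In the linear approach \cite{Za} the gravitational and matter tensors have
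equal divergences, built from $N_{bcd}$ and its trace. Only their difference is
conserved in general, and no combination of them has a non-zero density
$T_{uuuu}$. In (\ref{J}) the exchange terms containing $N_{bcd}$ cancel against
matter and interaction terms, and the total density is positive. As for the
Bel--Robinson tensor, this density is a superenergy: it has two more
derivatives than an energy density.

Theorem 1 does not contradict the negative result of \cite{BS}, which concerns
tensors conserved for all metrics. For a scalar field, the obstruction
$R_{uu}\dot R$ is a divergence up to a multiple of $V'x^3$. The combination
$A_a+L_a+2S_a$ leaves instead a multiple of $(V'''+V')x^3$. The equation
$V'''=\sigma V'$ allows these two remainders to cancel.

The sum of the Bel tensor and the scalar superenergy tensor used in \cite{Se}
is dominant, but is not conserved in general. By Theorem 2, no admissible
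correction that keeps the Bel--Robinson term can make it conserved and leave it
dominant, whatever the potential. Our tensor, like that of \cite{BS}, is
symmetric only in its last three indices. Its contraction with a Killing vector
therefore need not be a conserved current. Theorem 2 shows that this lack of
symmetry cannot be avoided among admissible tensors. We make no claim about
tensors with more than four derivatives, or about several scalar fields.

\subsection{The geodesic deviation and the total density}

The relative acceleration of neighbouring free particles with separation
$\zeta^i$ is $D^2\zeta^i/d\tau^2=-E_{ij}\zeta^j$. In \cite{Za} this equation is
used to measure the 4-index tensor in the vacuum. The density (\ref{KG}) bounds
the same acceleration inside the Klein--Gordon field. The Cauchy--Schwarz
inequality and $|p-V|\le r$ give
\[
|E^\circ|^2\le\tfrac{177}4\Bigl(\tfrac12\bigl|E^\circ+\tfrac{13}8h\bigr|^2
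+\tfrac1{24}q^2\Bigr),\qquad
\tfrac13(\operatorname{tr}E)^2\le\tfrac{64}5\cdot\tfrac5{192}r^2 .
\]
Thus, for every freely falling observer and every mass of the field,
\begin{equation}
\Bigl|\frac{D^2\zeta}{d\tau^2}\Bigr|^2\le\frac{177}4\,T_{uuuu}\,|\zeta|^2 .
\end{equation}

\end{document}
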